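# Alcove walks and Levi branching from rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haines paved the parabolic Mirković–Vilonen intersections by cells indexed by alcove walks. He showed that the walks of maximal possible dimension count Levi branching multiplicities. We give a short proof of both theorems, for every split reductive group over every field. It uses only the Bruhat, Cartan and Iwasawa decompositions and Weyl's character formula. In particular, the dimension bound and the count of components are proved rather than quoted.

## 1. The theorem

Let $G$ be a split connected reductive group over a field $k$, with Borel subgroup $B=TU$. Let $P=MN\supset B$ be a parabolic subgroup, with Levi factor $M\supset T$. Put $\Lambda=X_*(T)$. Let $W_0\supset W_M$ be the Weyl groups of $G$ and $M$, and let $\rho$ be half the sum of the positive roots.

Write $F=k((t))$, $\mathcal O=k[[t]]$, $K=L^+G$ and $\mathrm{Gr}=LG/K$. Let $I\subset K$ be the preimage of $B$, and put
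$$K_P=L^+M\cdot LN\ \supset\ I_P=(I\cap LM)\cdot LN .$$
For dominant $\mu\in\Lambda$ and $M$-dominant $\lambda\in\Lambda$, set
$$\mathrm{Gr}^\mu=Kt^\mu K/K,\qquad X_{\mu,\lambda}=K_Pt^\lambda K/K\ \cap\ \mathrm{Gr}^\mu .$$
These locally closed subschemes carry their reduced structure. A *paving* is a finite filtration by closed subschemes, and its *pieces* are the successive differences.

**Walks.** We follow the conventions of [H]. The group $W=t^\Lambda\rtimes W_0$ acts on $\Lambda\otimes\mathbb R$, with $t^\nu$ translating by $-\nu$. It acts on affine roots $a=\alpha+n$ by $ya=a\circ y^{-1}$. The base alcove $\mathbf a$ is defined by $0<\alpha<1$ for all positive roots $\alpha$.

Call $a=\alpha+n$ *$P$-positive* if $\alpha$ is a root of $N$, or if $\alpha$ is a root of $M$ and $a>0$ on $\mathbf a$. Exactly one of $a$ and $-a$ is $P$-positive.

For $\eta\in\Lambda$, let $x_\eta$ be the shortest element of $t^\eta W_0$. Fix any reduced word $x_\eta=s_1\cdots s_r\tau$, where $\tau$ has length zero. Let $a_i$ be the simple affine root of $s_i$. A *walk of type $x_\eta$* is a sequence $p=(y_0=1,y_1,\dots,y_r)$ in which each step is of one of three kinds:

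| step | Is $y_{i-1}a_i$ $P$-positive? | $y_i$ |
|---|---|---|
| positive crossing | yes | $y_{i-1}s_i$ |
| negative crossing | no | $y_{i-1}s_i$ |
| fold | no | $y_{i-1}$ |

Let $c^+(p)$ count the positive crossings and $f^+(p)$ the folds, and put $\dim p=c^+(p)+f^+(p)$. Define $\mathrm{wt}(p)$ by $y_r\tau\in t^{\mathrm{wt}(p)}W_0$, so that the walk ends at the vertex $-\mathrm{wt}(p)$. Note that $\mathrm{wt}(p)\equiv\eta$ modulo the coroot lattice. Put
$$\mathcal P_\mu(\lambda)=\coprod_{\eta\in W_0\mu}\{p\text{ of type }x_\eta:\ \mathrm{wt}(p)\in W_M\lambda\},$$
$$\mathcal M_\mu(\lambda)=\{p\in\mathcal P_\mu(\lambda):\ \dim p=\langle\rho,\mu+\lambda\rangle\}.$$

These are the sets $\mathcal P^{\mathbf a_{I_P}}_\mu(\lambda)$ and $\mathcal M^{\mathbf a_{I_P}}_\mu(\lambda)$ of [H]. Indeed, the alcove $\mathbf a_{I_P}$ is $\xi+\mathbf a$, where the roots of $M$ vanish on $\xi$ and the roots of $N$ are large on $\xi$. Each of the finitely many affine roots involved is positive on this alcove exactly when it is $P$-positive.

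**Theorem** (Haines [H, Theorems A and B]).

**(a)** $X_{\mu,\lambda}$ has a paving with pieces $C_p\cong\mathbb A^{c^+(p)}\times(\mathbb A^1\smallsetminus0)^{f^+(p)}$, indexed by $p\in\mathcal P_\mu(\lambda)$.

**(b)** $\dim X_{\mu,\lambda}\le\langle\rho,\mu+\lambda\rangle$. The map $p\mapsto\overline{C_p}$ is a bijection from $\mathcal M_\mu(\lambda)$ to the set of irreducible components of $X_{\mu,\lambda}$ of dimension $\langle\rho,\mu+\lambda\rangle$.

**(c)** The branching multiplicity $[V^{\widehat G}_\mu:V^{\widehat M}_\lambda]$ for the complex dual groups equals $|\mathcal M_\mu(\lambda)|$.

## 2. Earlier proofs, and what is new

**The paving.** Haines approximates $K_P$ by a conjugate of $K$ and uses retractions of the Bruhat–Tits building, relying on [HKM] and [H25]. Versions for $P=B$ are due to Gaussent–Littelmann [GL] and Parkinson–Ram–Schwer [PRS]. For general $P$, Milićević–Naqvi–Schwer–Thomas [MNST] give related bijections on points. The prototype for all of these is Deodhar's decomposition [De].

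**The multiplicities.** The harder input to [H] is the dimension bound, together with the fact that the components attaining it are counted by the branching multiplicity.

- This follows from the geometric Satake equivalence [BG, MV].
- Haines derives it instead from [GHKR, Prop. 5.4.2], which rests on the Lusztig–Kato formula. He then passes to characteristic zero through Witt vectors.
- The most elementary earlier route I know is the one Schwer [Sc] and Ram [Ra] use for their closely related walk formulas. They compute in the affine Hecke algebra and specialize Macdonald's formula for spherical functions [Ma].
- More recently, Wang [Wa] used retractions and root operators to match $\mathcal M_\mu(\lambda)$ with a set of LS galleries.

**This paper.** The theorem is not new; the contribution is the proof. It needs none of geometric Satake, the Lusztig–Kato formula, Macdonald's formula, Hecke algebras, root operators, building retractions or lifting to characteristic zero.

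The main simplification is Lemma 4. We translate a Bruhat cell by $t^{\rho^\vee}$ and apply a rank-one symmetry. This shows that Weyl's antisymmetrizer kills the leading term of every cell of $\mathrm{Gr}^\mu$ except the open one. The dimension bound and the multiplicities then follow together by comparing leading terms. The paving comes from a single induction, which also gives coordinates on every piece and an explicit order for the filtration.

Several ideas are borrowed.

- The coordinates in §4 adapt those of Marsh and Rietsch [MR, §5] for finite flag varieties.
- Counting points and letting $q\to\infty$ is as in [GHKR].
- Lemmas 2 and 3 are the classical transitivity and Weyl invariance of the Satake transform.
- Lemma 4 is a form of the rank-one relation behind the Hecke algebra proofs of Macdonald's formula [HKP, NR]. Proposition 5 is the leading term of that formula.
- Identifying a character through invariance and antisymmetrization is a familiar strategy, used for instance in [Li].

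All the numbered statements are proved in full below.

## 3. Standard facts

For an affine root $a=\alpha+n$, let $U_a$ be the group of elements $u_a(z)=u_\alpha(zt^n)$ with $z\in\mathbb A^1$. If $a$ is $P$-positive, then $U_a\subset I_P$.

Lift each $y\in W$ to $\dot y\in t^\Lambda N_G(T)(k)$, so that $\dot yU_a\dot y^{-1}=U_{ya}$. For a simple affine root $a$ with reflection $s$, the usual homomorphism $\mathrm{SL}_2\to LG$ identifies the upper and lower unipotent subgroups with $U_a$ and $U_{-a}$. It sends upper triangular matrices into $I$. We take $\dot s$ to be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

We use four standard facts. For the first three see [IM, BT, Fa, NP].

**(S1) Cartan and Iwasawa decompositions.** On points over any field, $\mathrm{Gr}$ is the disjoint union of the $\mathrm{Gr}^\mu$ with $\mu$ dominant. It is also the disjoint union of the sets $U(F)t^\nu K/K$ with $\nu\in\Lambda$.

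**(S2) Bruhat cells.** The cells $Z_\eta=It^\eta K/K$ for $\eta\in W_0\mu$, listed by increasing dimension, pave $\mathrm{Gr}^\mu$. The cell $Z_\mu$ equals $L^+U\,t^\mu K/K$ and has dimension $2\langle\rho,\mu\rangle$. The other cells have smaller dimension.

**(S3) Coordinates on a cell.** For a reduced word $s_1\cdots s_r$, the map
$$\mathbb A^r\to Is_1\cdots s_rI/I,\qquad z\mapsto u_{a_1}(z_1)\dot s_1\cdots u_{a_r}(z_r)\dot s_rI$$
is an isomorphism. If $x_\eta=s_1\cdots s_r\tau$, then $gI\mapsto g\dot\tau K$ maps this variety isomorphically onto $Z_\eta$.

**(S4) Weyl's character formula.** Let $\rho^\vee$ be half the sum of the positive coroots. For $f\in\mathbb R[\Lambda]$ put
$$J(f)=\sum_{w\in W_0}(-1)^{\ell(w)}\,w\big(e^{\rho^\vee}f\big).$$
The character $\chi_\mu$ of $V_\mu^{\widehat G}$ satisfies $\chi_\mu J(1)=J(e^\mu)$, and $J(1)\ne0$.

We record one consequence of (S1). On points over a field, identify the affine Grassmannian of $M$ with $M(F)K/K$. Since $P(F)\cap K=P(\mathcal O)$, there is a well-defined $M(F)$-equivariant map
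$$\mathrm{pr}:\mathrm{Gr}\to M(F)K/K,\qquad nmK\mapsto mK\quad(n\in N(F),\ m\in M(F)).$$
The orbit $K_Pt^\lambda K/K$ is the preimage of $\mathrm{Gr}^\lambda_M=M(\mathcal O)t^\lambda K/K$. By the Cartan decomposition for $M$, these orbits partition $\mathrm{Gr}$ as $\lambda$ runs over the $M$-dominant cocharacters, and
$$t^\nu K\in K_Pt^\lambda K/K\iff\nu\in W_M\lambda.\tag{1}$$

## 4. The paving

To the $i$-th step of a walk attach a variety $R_i\subset LG$:
$$R_i=\begin{cases}U_{a_i}\dot s_i\ \cong\ \mathbb A^1&\text{for a positive crossing,}\\ \{\dot s_i\}&\text{for a negative crossing,}\\ U_{-a_i}\smallsetminus\{1\}\ \cong\ \mathbb A^1\smallsetminus0&\text{for a fold.}\end{cases}$$

**Proposition 1.** *For each walk $p$ of type $x_\eta$, the map*
$$R_1\times\dots\times R_r\to\mathrm{Gr},\qquad(g_1,\dots,g_r)\mapsto g_1\cdots g_r\dot\tau K$$
*is an isomorphism onto a locally closed subvariety $C_p$ of $Z_\eta$. The $C_p$ pave $Z_\eta$, and $C_p\subset I_Pt^{\mathrm{wt}(p)}K/K$.*

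*Proof.* By (S3), $U_{a_i}\dot s_i$ maps isomorphically onto the affine line $L_i=Is_iI/I$. The identity
$$\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&0\\z^{-1}&1\end{pmatrix}\begin{pmatrix}z&-1\\0&z^{-1}\end{pmatrix}$$
shows that $U_{-a_i}\smallsetminus\{1\}$ maps isomorphically onto $L_i\smallsetminus\{\dot s_iI\}$.

We show by induction on $i$ that $E_i=Is_1\cdots s_iI/I$ is paved by the isomorphic images of the products $R_1\times\dots\times R_i$, one for each choice of the first $i$ steps. The case $i=0$ is trivial.

Forgetting the last coordinate in (S3) gives a morphism $\pi:E_i\to E_{i-1}$ whose fibre over $gI$ is $gL_i$. The preimages of the pieces of $E_{i-1}$ pave $E_i$. On a piece $C\subset E_{i-1}$, the product $g_1\cdots g_{i-1}$ defines a morphism $g:C\to LG$ with $g(c)I=c$. Hence
$$C\times L_i\to\pi^{-1}(C),\qquad(c,l)\mapsto g(c)\,l$$
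is an isomorphism, with inverse $v\mapsto\big(\pi(v),\,g(\pi(v))^{-1}v\big)$.

If $y_{i-1}a_i$ is $P$-positive, keep $C\times L_i$ as one piece; it belongs to the positive crossing. Otherwise split it into the closed part $C\times\{\dot s_iI\}$ and its open complement. These belong to the negative crossing and the fold respectively. This completes the induction, and (S3) carries the paving of $E_r$ to $Z_\eta$.

Finally, we claim that $\dot y_{i-1}R_i\subset I_P\,\dot y_i$. The choice of lifts is immaterial because $T\subset I_P$, so this is clear for a negative crossing. For the other two steps, use
$$\dot y_{i-1}U_{\pm a_i}=U_{\pm y_{i-1}a_i}\,\dot y_{i-1},$$
with sign $+$ for a positive crossing and $-$ for a fold. In both cases the root on the right is $P$-positive, which proves the claim. Therefore $R_1\cdots R_r\dot\tau\subset I_P\,\dot y_r\dot\tau\subset I_Pt^{\mathrm{wt}(p)}K$. ∎

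**Proof of (a).** By (S2) and Proposition 1, the $C_p$ for all walks of the types $x_\eta$, $\eta\in W_0\mu$, pave $\mathrm{Gr}^\mu$. By (1), $C_p$ lies in $X_{\mu,\lambda}$ if $\mathrm{wt}(p)\in W_M\lambda$, and is disjoint from it otherwise. Intersect the filtration with $X_{\mu,\lambda}$. ∎

Explicitly, the filtration lists the types by increasing length. It lists the walks of one type lexicographically, with a negative crossing before a fold.

## 5. Counting points

The walks and the multiplicities depend only on the root datum and not on $k$. To compare them, we may therefore take $k=\mathbb F_q$. In this section all groups and varieties stand for their sets of $\mathbb F_q$-points. Limits and $O$-estimates are taken coefficientwise as $q\to\infty$ through prime powers, with the root datum fixed.

For $x\in\mathrm{Gr}$, define $\nu(x)\in\Lambda$ by $x\in U(F)t^{\nu(x)}K/K$. For a finite set $Y\subset\mathrm{Gr}$, possibly with multiplicities, put
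$$[Y]=\sum_{x\in Y}q^{-\langle\rho,\nu(x)\rangle}e^{\nu(x)}\in\mathbb R[\Lambda].$$
For $u\in U(F)$ and $\xi\in\Lambda$ we have
$$[uY]=[Y],\qquad[t^\xi Y]=q^{-\langle\rho,\xi\rangle}e^\xi\,[Y].\tag{2}$$
Proposition 1 for $P=B$ gives
$$[Z_\eta]=\sum_{p}q^{c^+(p)}(q-1)^{f^+(p)}\,q^{-\langle\rho,\mathrm{wt}(p)\rangle}e^{\mathrm{wt}(p)},\tag{3}$$
where $p$ runs over the walks of type $x_\eta$ for $P=B$.

**Lemma 2.** *If $Y\subset K_Pt^\lambda K/K$ is finite and $M(\mathcal O)$-stable, then*
$$[Y]=\frac{|Y|}{|\mathrm{Gr}_M^\lambda|}\,[\mathrm{Gr}_M^\lambda].$$

*Proof.* The map $\mathrm{pr}:Y\to\mathrm{Gr}^\lambda_M$ preserves $\nu$. It is $M(\mathcal O)$-equivariant and its target is a single orbit, so all its fibres have the same size. ∎

For a simple root $\alpha$, let $M_\alpha\supset T$ be the Levi subgroup with roots $\pm\alpha$.

**Lemma 3.** *If $Y$ is finite and $M_\alpha(\mathcal O)$-stable, then $[Y]$ is fixed by the reflection $s=s_\alpha$. In particular, $[\mathrm{Gr}^\mu]$ is $W_0$-invariant.*

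*Proof.* Applying Lemma 2 to each orbit in $Y$, we may assume that $Y=\mathrm{Gr}^\lambda_{M_\alpha}$ with $m=\langle\alpha,\lambda\rangle\ge0$. If $m=0$, then $Y=\{t^\lambda K\}$ and $s\lambda=\lambda$.

Suppose $m>0$, and apply Proposition 1 to $M_\alpha$ and its Borel subgroup. The alcoves are the strips $j<\alpha<j+1$, and a crossing is positive when it decreases $\alpha$.

The only walk of type $x_\lambda$ consists of $m$ positive crossings. It gives $q^m$ points of weight $\lambda$.

The unfolded walk of type $x_{s\lambda}$ crosses the walls $\alpha=1,\dots,m-1$ negatively. It gives one point, of weight $s\lambda=\lambda-m\alpha^\vee$. Every other walk of this type folds at one of these walls, say $\alpha=j$, and then makes $m-1-j$ positive crossings. It gives $(q-1)q^{m-1-j}$ points of weight $\lambda-j\alpha^\vee$.

Since $\langle\rho,\alpha^\vee\rangle=1$, we obtain
$$[Y]=q^{m-\langle\rho,\lambda\rangle}\Big(e^\lambda+(1-q^{-1})\sum_{0<j<m}e^{\lambda-j\alpha^\vee}+e^{\lambda-m\alpha^\vee}\Big).$$
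This is fixed by $s$, which exchanges $j$ and $m-j$. ∎

The key step applies the same symmetry to a translate of a Bruhat cell.

**Lemma 4.** *Assume $\rho^\vee\in\Lambda$. Let $\alpha$ be a simple root with $\langle\alpha,\eta\rangle<0$, and let $s=s_\alpha$. Then*
$$J\big([Z_\eta]\big)=-q^{-1}J\big(e^{-\alpha^\vee}[Z_{s\eta}]\big).$$

*Proof.* The group $I_\alpha=I\cap M_\alpha(F)$ is generated by $T(\mathcal O)$, $u_\alpha(\mathcal O)$ and $u_{-\alpha}(t\mathcal O)$. Since $\langle\alpha,\rho^\vee\rangle=1$, conjugation by $\dot s\,t^{\rho^\vee}$ exchanges the last two groups, and so preserves $I_\alpha$. Hence
$$Y=\dot s\,t^{\rho^\vee}Z_\eta=t^{\rho^\vee-\alpha^\vee}\dot sZ_\eta$$
is $I_\alpha$-stable.

The cosets in $M_\alpha(\mathcal O)/I_\alpha=\mathbb P^1(\mathbb F_q)$ are represented by $1$ and the elements $u_\alpha(z)\dot s^{-1}$, $z\in\mathbb F_q$. The corresponding $q+1$ translates of $Y$, taken together with multiplicities, are $M_\alpha(\mathcal O)$-stable. By Lemma 3 and (2), the element
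$$[Y]+q\,[\dot s^{-1}Y]=q^{1-\langle\rho,\rho^\vee\rangle}\,e^{\rho^\vee}\big(e^{-\alpha^\vee}[\dot sZ_\eta]+[Z_\eta]\big)$$
is fixed by $s$. Its alternating sum over $W_0$ therefore vanishes, which says
$$J\big([Z_\eta]\big)=-J\big(e^{-\alpha^\vee}[\dot sZ_\eta]\big).$$

It remains to show that $[Z_{s\eta}]=q\,[\dot sZ_\eta]$. Since $\alpha(-\eta)>0$, every alcove at the vertex $-\eta$ lies on the same side of the wall $\alpha=0$ as $\mathbf a$. Thus $\ell(sx)=\ell(x)+1$ for all $x\in t^\eta W_0$. So $x_{s\eta}=sx_\eta$, and the lengths add. By (S3), $Z_{s\eta}$ is the disjoint union of the $q$ sets $u_\alpha(z)\dot sZ_\eta$. Now apply (2). ∎

**Proposition 5.** *For every split reductive $G$ and every dominant $\mu$,*
$$q^{-\langle\rho,\mu\rangle}[\mathrm{Gr}^\mu]\longrightarrow\chi_\mu .$$

*Proof.* Enlarging $\Lambda$ to $\Lambda+\mathbb Z\rho^\vee$ replaces $G$ by a central quotient. This changes neither the walks in (3) nor $\chi_\mu$. So we may assume $\rho^\vee\in\Lambda$.

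Let $d$ be the maximum of $\dim p-\langle\rho,\mathrm{wt}(p)\rangle$ over the walks in (3), for all $\eta\in W_0\mu$. Then every $[Z_\eta]$ is $O(q^d)$. Moreover $q^{-d}[\mathrm{Gr}^\mu]$ tends to a limit $f$, which is nonzero because the terms of (3) are positive.

By (S2), $[Z_\mu]=q^{\langle\rho,\mu\rangle}e^\mu$. Every other $\eta\in W_0\mu$ is non-dominant, so Lemma 4 gives $J([Z_\eta])=O(q^{d-1})$. Since $[\mathrm{Gr}^\mu]$ is $W_0$-invariant,
$$[\mathrm{Gr}^\mu]\,J(1)=J\big([\mathrm{Gr}^\mu]\big)=q^{\langle\rho,\mu\rangle}J(e^\mu)+O(q^{d-1}).$$
Divide by $q^d$ and let $q\to\infty$. The left side tends to $fJ(1)$, which is nonzero because $\mathbb R[\Lambda]$ is a domain. This forces $d=\langle\rho,\mu\rangle$ and $fJ(1)=J(e^\mu)$. By (S4), $f=\chi_\mu$. ∎

## 6. Proof of (b) and (c)

We continue over $\mathbb F_q$. The $M(\mathcal O)$-stable sets $X_{\mu,\lambda}$ partition $\mathrm{Gr}^\mu$. Lemma 2 therefore gives
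$$q^{-\langle\rho,\mu\rangle}[\mathrm{Gr}^\mu]=\sum_\lambda b_\lambda\,h_\lambda,\tag{4}$$
where
$$b_\lambda=q^{-\langle\rho,\mu+\lambda\rangle}|X_{\mu,\lambda}|,\qquad h_\lambda=\frac1{|\mathrm{Gr}^\lambda_M|}\sum_{x\in\mathrm{Gr}_M^\lambda}q^{\langle\rho,\lambda-\nu(x)\rangle}e^{\nu(x)}.$$
By (a),
$$b_\lambda=\sum_{p\in\mathcal P_\mu(\lambda)}q^{\dim p-\langle\rho,\mu+\lambda\rangle}\,(1-q^{-1})^{f^+(p)}.\tag{5}$$
In particular, the $\lambda$ contributing to (4) form a finite set independent of $q$.

For $x\in\mathrm{Gr}^\lambda_M$, the difference $\lambda-\nu(x)$ lies in the coroot lattice of $M$, by Proposition 1 for $M$. On that lattice $\rho$ agrees with its analogue $\rho_M$ for $M$. So we may replace $\rho$ by $\rho_M$ in $h_\lambda$. Also $|\mathrm{Gr}_M^\lambda|\sim q^{2\langle\rho_M,\lambda\rangle}$ by (S2). Proposition 5 for $M$ now shows that $h_\lambda$ tends to the character $\chi^M_\lambda$ of $V_\lambda^{\widehat M}$.

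The left side of (4) tends to $\chi_\mu$. On the right, all coefficients are nonnegative, and the coefficient of $e^\lambda$ in $h_\lambda$ tends to $1$. Hence each $b_\lambda$ is bounded. By (5), this means that
$$\dim p\le\langle\rho,\mu+\lambda\rangle\quad\text{for all }p\in\mathcal P_\mu(\lambda),\tag{6}$$
and then $b_\lambda\to|\mathcal M_\mu(\lambda)|$. In the limit, (4) becomes
$$\chi_\mu=\sum_\lambda|\mathcal M_\mu(\lambda)|\;\chi^M_\lambda .$$
This proves (c).

Now let $k$ be arbitrary again. Inequality (6) concerns only walks, so it still holds. By (a), $X_{\mu,\lambda}$ is a finite disjoint union of irreducible locally closed sets $C_p$, each of dimension $\dim p\le\langle\rho,\mu+\lambda\rangle$. Its irreducible components of dimension $\langle\rho,\mu+\lambda\rangle$ are therefore the closures of the $C_p$ with $p\in\mathcal M_\mu(\lambda)$. These closures are distinct, because the $C_p$ are disjoint and each is open and dense in its closure. This proves (b). ∎

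The same count gives a short proof, for any choice of reduced words, of a refinement due to Wang [Wa].

**Corollary 6.** *Every walk in $\mathcal M_\mu(\lambda)$ has weight exactly $\lambda$.*

*Proof.* Work over $\mathbb F_q$, and let $p\in\mathcal P_\mu(\lambda)$ have weight $\nu\ne\lambda$. By Proposition 1, $\mathrm{pr}$ maps $C_p$ into the cell $(I\cap M(F))\,t^\nu K/K$. By (S2) for $M$, this cell contains a fraction $O(q^{-1})$ of the points of $\mathrm{Gr}^\lambda_M$. All fibres of $\mathrm{pr}:X_{\mu,\lambda}\to\mathrm{Gr}_M^\lambda$ have the same size. Hence $|C_p|=O(q^{-1}|X_{\mu,\lambda}|)$, and so $\dim p<\langle\rho,\mu+\lambda\rangle$. ∎
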